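\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\tb}{\bar t}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\textbf{Failure of backward uniqueness for the mean curvature flow of entire graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A complete mean curvature flow with bounded curvature is determined by its state at any later time. We show that this is false without the curvature bound, in every dimension and codimension: there is a smooth eternal flow of entire graphs which is not flat at any negative time and is a static plane from time zero on. For graphs in the plane, where the forward problem is uniquely solvable without growth conditions, the failure affects every solution. Each one can be modified before any chosen positive time so that it becomes eternal, and each of its states at positive times has a continuum of different pasts. We first prove that thin oscillations can store a profile with arbitrary accuracy and release it at a prescribed time. We then use logarithmic convexity, applied to the adjoint linearised equation, to choose the released profiles so that the distance from a given solution tends to zero in finite time.

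\vskip3mm
\noindent\textbf{Key words:} mean curvature flow; curve shortening flow; backward uniqueness; logarithmic convexity; ancient solutions.

\vskip3mm
\noindent\textbf{AMS (MOS) Subject Classification:} 53E10, 35K93, 35A02, 35R30, 93B05.
\end{abstract}

\section{Introduction}

Mean curvature flow is the gradient flow of area. It describes the motion of grain boundaries and is the sharp interface limit of phase field models of Allen--Cahn type. Like other parabolic evolutions, it damps the fine details of the initial state. The problem of backward uniqueness asks whether some of them can be lost altogether, that is, whether two different flows can agree at a later time. It is the first question to answer before attempting to recover earlier shapes from a single observation.

Following the work of Kotschwar on Ricci flow \cite{Ko}, Huang \cite{Hu} proved backward uniqueness for complete hypersurfaces with bounded second fundamental form. Lee and Ma \cite{LM} allowed unbounded curvature in the forward uniqueness problem, but their backward theorem again assumes a curvature bound. For compact flows, Daniels-Holgate and Hershkovits \cite{DH} obtained backward uniqueness from a singular time with asymptotically conical singularities, and a further theorem of this type is among the tools of \cite{DHS}. For smooth complete flows with no condition at infinity, the problem has to our knowledge remained open in every dimension.

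For the heat equation, Tychonoff's solution \cite{Ty} violates both forward and backward uniqueness. Mean curvature flow is much less sensitive to the behaviour at infinity. Entire graphs can be evolved whatever their growth \cite{EH}, and in the plane the evolution is unique \cite{CZ,BBL}; see \cite{DS} for higher dimensions. Thus there is no forward analogue of Tychonoff's example for graphs in the plane.

In this work we show that a backward analogue does exist. We study the curve shortening flow of entire graphs,
\begin{equation}\label{csf}
u_t=\frac{u_{xx}}{1+u_x^2},\qquad x\in\R .
\end{equation}
Our main result (Theorem \ref{thm:main}) is the following. \emph{Given any smooth solution $\ub$ on $\R\times(t_0,\infty)$ and any $t_1>t_0$, there is a smooth solution on $\R\times\R$ which equals $\ub$ for $t\ge t_1$ and differs from it at every time in $(t_0,t_1)$.} Taking $\ub=0$ and forming products, we obtain complete, properly embedded flows of any dimension that become a plane in finite time (Corollary \ref{cor:mcf}). These flows admit global normal parametrisations, so they also answer the question in its parametrised form.

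The theorem also bears on ancient solutions. The convex ones are classified \cite{DaHS,BoLT}, and non-convex examples have been built by gluing grim reapers \cite{AY}. Our result shows that, with no assumption at infinity, every forward evolution of an entire graph in the plane is eventually part of an eternal one. In particular, states of eternal solutions are dense. This is the counterpart for \eqref{csf} of the property conjectured by Bardos and Tartar \cite{BT} for the Navier--Stokes equations and recently proved in \cite{BLT}.

Our starting point is the strategy of Beretta, Cavaterra, Fornoni, Lorenzo and Rocca \cite{BCFLR} for a backward problem in tumour growth. They use logarithmic convexity \cite{AN} to obtain conditional estimates, and they pass from the linearised problem to Lipschitz stability for the non-linear one through a quantitative inverse mapping argument. We use these two steps for the opposite purpose. For the adjoint linearised equation, logarithmic convexity gives an approximate right inverse of the linearised map from controls to final states (Proposition \ref{prop:logconv} and Corollary \ref{cor:control}). Its norm is small enough for the quadratic remainder to be negligible. One step of Newton's method therefore reduces a distance $\delta$ from $\ub$ to $\delta^{10/9}$, and infinitely many steps fit into a finite time.

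Equation \eqref{csf} contains no control, so all the corrections have to be hidden in the initial datum. We hide them in a comb of thin teeth. A tooth loses area at a rate close to $\pi$, and hence its area fixes the time at which it disappears. A comb can in this way release a prescribed profile along a prescribed curve in space-time (Proposition \ref{prop:delay}). The release is never exact, and its errors depend on all the other corrections. We resolve this dependence by a fixed point argument.

Several ingredients come from earlier work. The delay of regularisation by a time equal to area divided by $\pi$ was studied by Sobnack and Topping \cite{ST}. The weighted form of logarithmic convexity follows \cite{EKPV}, and its use for observation estimates follows \cite{BP}. Local controllability of parabolic equations is classical \cite{FI}, our shrinking time steps recall \cite{LR}, and the relation between null controls and solutions of Tychonoff type goes back to \cite{Jo}. The two-point maximum principle in Proposition \ref{prop:modulus} is due to Kruzhkov \cite{Kr}; see also \cite{AC}.

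Section \ref{sec2} treats the forward problem. Section \ref{sec3} contains the convexity estimate and the main results. Section \ref{sec4} discusses the questions that remain open.

\section{Well-posedness and delay in the forward problem}\label{sec2}

A solution on $\R\times I$ always means a function in $C^\infty(\R\times I)$, with no condition at infinity. If $u$ solves \eqref{csf}, $t'\in I$ and $v_0'=u(\cdot,t')$, then $v(x,t)=v_0(x)+\int_{t'}^t\arctan u_x(x,r)\,dr$ satisfies $v_x=u$ and
\begin{equation}\label{pot}
v_t=\arctan v_{xx}.
\end{equation}
We call $v$ a potential of $u$. Conversely, if $v$ solves \eqref{pot}, then $v_x$ solves \eqref{csf}. Note that $|v_t|<\pi/2$.

We use the weak maximum principle on domains of the form
\begin{equation}\label{dom}
\D=\{(x,t):\ t'\le t\le t'',\ |x|\le X(t)\},
\end{equation}
where $X$ is positive, continuous and non-decreasing. If $w_t\le\alpha w_{xx}+\mu$ in $\D$, with a function $\alpha\ge0$ and a constant $\mu\ge0$, then $w$ exceeds its maximum over the bottom and the lateral sides by at most $\mu(t''-t')$. The difference of two solutions of \eqref{pot} satisfies $w_t=\alpha w_{xx}$ with $0<\alpha\le1$.

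We recall the following facts from \cite{EH}; for the gradient bound in (ii) see also \cite{CM}.

\begin{theorem}\label{thm:EH}
\emph{(i)} For every $u_0\in C^\infty(\R)$, equation \eqref{csf} has a solution on $\R\times[0,\infty)$ with $u(\cdot,0)=u_0$.

\emph{(ii)} If $u$ solves \eqref{csf} on $(-2,2)\times(t',t'']$ and $|u|\le1$, then each derivative of $u$ is bounded on $[-1,1]\times[t'+1,t'']$ by a constant depending only on its order.
\end{theorem}

Consequently \eqref{pot} can be solved for every smooth initial datum. The next estimate gives uniqueness for both equations, and continuous dependence for \eqref{pot} in the topology of locally uniform convergence.

\begin{proposition}\label{prop:cont}
Let $w$ be the difference of two solutions of \eqref{pot} on $\R\times[0,T]$. For $x_0\in\R$, $t\in[0,T]$ and $R>0$,
\[
|w(x_0,t)|\le\max_{|x-x_0|\le R}|w(x,0)|+2\pi T^2R^{-2}.
\]
\end{proposition}

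\begin{proof}
Let $\mu$ be the maximum on the right. Since $|w_t|<\pi$, we have $|w|\le\mu+\pi T$ for $|x-x_0|\le R$. Compare $\pm w$ with $\mu+\pi TR^{-2}((x-x_0)^2+2t)$, which is a supersolution of $w_t=\alpha w_{xx}$.
\end{proof}

We now define the combs. Fix a smooth non-decreasing function $\beta$ on $[0,1]$, with $\beta(0)=0$ and $\beta(1)=1$, convex on $[0,1/2]$ and concave on $[1/2,1]$, whose derivatives all vanish at both ends. Let $(\xi_j)_{j\in\Z}$ be strictly increasing, with $\xi_j\to\pm\infty$ as $j\to\pm\infty$. Given values $V_j\in\R$ and times $\theta_j\in[-1,0]$, put $A_j=V_j+(-1)^j\frac\pi2(\theta_j+2)$ and
\begin{equation}\label{comb}
v_0(x)=A_j+(A_{j+1}-A_j)\,\beta\Big(\frac{x-\xi_j}{\xi_{j+1}-\xi_j}\Big),\qquad \xi_j\le x\le\xi_{j+1}.
\end{equation}
This is a smooth function on $\R$.

\begin{proposition}\label{prop:delay}
Let $v$ solve \eqref{pot} on $\R\times[-2,0]$ with $v(\cdot,-2)=v_0$. Then
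\begin{equation}\label{teeth}
(-1)^j\big(v(\xi_j,t)-V_j\big)\ge\tfrac\pi2(\theta_j-t)\qquad\text{for all }j\in\Z,\ t\in[-2,0].
\end{equation}
Moreover, let $x\in[\xi_i,\xi_{i+1}]$, $t\in[-1,0]$, $V\in\R$ and $\eta>0$ satisfy
\[
\xi_{i+2}-\xi_{i-1}\le\eta,\qquad |V_j-V|\le\eta,\qquad|\theta_j-t|\le\eta\qquad(i-1\le j\le i+2).
\]
Then $|v(x,t)-V|\le5\eta$.
\end{proposition}

\begin{proof}
Inequality \eqref{teeth} follows from $|v_t|<\pi/2$. Let $j$ be the even index among $i$ and $i+1$. Set $\ell=\xi_{j+1}-\xi_{j-1}\le\eta$ and $\mu=\arctan(2/\ell)\ge\pi/2-\ell/2$. The function
\[
W(y,r)=V+5\eta+\mu(t-r)-(y-\xi_j)^2/\ell
\]
solves \eqref{pot}. We compare it with $v$ on $[\xi_{j-1},\xi_{j+1}]\times[-2,t]$. On the bottom,
\[
W\ge V+3\eta+\tfrac\pi2(t+2)\ge\max\{A_{j-1},A_j,A_{j+1}\}\ge v_0 .
\]
On the lateral sides, \eqref{teeth} with the odd indices $j\pm1$ gives $v\le V+(1+\pi/2)\eta$, whereas $W\ge V+4\eta$. Hence $v(x,t)\le W(x,t)\le V+5\eta$. The lower bound follows from the same argument for $-v$, centred at the odd index.
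\end{proof}

From now on we fix a reference solution, under the following hypothesis.
\begin{itemize}
\item[\textbf{A.}] $0<\tb\le1$, $\ub$ solves \eqref{csf} on $\R\times[-\tb,0]$, and $\vb$ is a potential of $\ub$.
\end{itemize}
If $v$ is another solution of \eqref{pot}, then $w=v-\vb$ satisfies $w_t=G(x,t,w_{xx})$, where
\[
G(x,t,p)=\arctan(\vb_{xx}+p)-\arctan\vb_{xx}.
\]
The function $G$ is increasing in $p$, and
\begin{equation}\label{taylor}
|G(x,t,p)-a(x,t)p|\le p^2,\qquad a:=(1+\vb_{xx}^2)^{-1}.
\end{equation}
Below, $L\ge1$ is an integer, $[t',t'']\subset[-\tb,0]$ and $\tau=t''-t'>0$. The constants $C$, $c$, $C_L$ and $c_L$ are positive and depend only on $L$ and $\vb$. In particular, they do not depend on $\tau$.

\begin{proposition}\label{prop:modulus}
Assume \textbf{A}, and let $\D$ be as in \eqref{dom} with $X\le L$. There is $C_L$ with the following property. Let $0<\eps\le\delta\le\tau/C_L$, and suppose that $w=v-\vb$ satisfies $|w|\le\delta$ on the bottom of $\D$ and $|w|\le\eps$ on its lateral sides. Let $w^\circ$ be equal to $w(\cdot,t'')$ on $[-X(t''),X(t'')]$ and to zero elsewhere. Then $|w^\circ|\le\delta$ and
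\begin{equation}\label{modulus}
|w^\circ(x)-w^\circ(y)|\le2\eps+C_L\tau^{-1}\delta|x-y|\qquad\text{for all }x,y\in\R .
\end{equation}
\end{proposition}

\begin{proof}
The first bound is the maximum principle. For $|x|\le L$ and $0\le p\le1$ we have $\pm G(x,t,\pm p)\ge c_Lp$. Put $B=2/(c_L\tau)$, and take $C_L$ so large that $2\delta B\le1$. Then, at any point of $\D$,
\begin{equation}\label{speed}
\pm w_{xx}\le-2\delta B\quad\Longrightarrow\quad\pm w_t\le-4\delta/\tau .
\end{equation}
For $0\le r\le2L$ define
\[
\psi(r,t)=2\delta(t''-t)/\tau+\delta Br(4L-r).
\]
It satisfies $\psi\ge0$, $\psi(\cdot,t')\ge2\delta$, $\psi_t=-2\delta/\tau$ and $\psi_{rr}=-2\delta B$.

Fix $\hat t\in[t',t'']$. The functions $\pm w(y,t)-\eps-\psi(X(\hat t)-y,t)$ are non-positive on the bottom and the lateral sides of $\D\cap\{t\le\hat t\}$. By \eqref{speed} they cannot have a maximum elsewhere. The same holds with $X(\hat t)+y$ in place of $X(\hat t)-y$. Since $\hat t$ is arbitrary,
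\begin{equation}\label{bdry}
|w(y,t)|\le\eps+\psi(X(t)\pm y,t)\qquad\text{in }\D .
\end{equation}

Next, suppose that $w(x,t)-w(y,t)-2\eps-\psi(|x-y|,t)$ has a positive maximum over $(x,t),(y,t)\in\D$. At the maximum, $t>t'$ and $x\ne y$. By \eqref{bdry}, neither point is on a lateral side. Therefore $w_{xx}(x,t)\le-2\delta B$, $w_{xx}(y,t)\ge2\delta B$ and $w_t(x,t)-w_t(y,t)\ge-2\delta/\tau$, which contradicts \eqref{speed}.

Finally, $\psi(r,t'')\le4LB\delta r$. This proves \eqref{modulus} when both points lie in $[-X(t''),X(t'')]$, and \eqref{bdry} covers the case in which only one does.
\end{proof}

\section{Analysis of the backward problem}\label{sec3}

We begin with the linearised equation $z_t=az_{xx}$ and its adjoint. Put
\[
J=(-L-2,L+2),\qquad\omega=J\setminus[-L-1,L+1],\qquad\Obs=L^2(t',t'';H^1(\omega)).
\]
The norm and the scalar product of $L^2(J)$ are written without subscripts.

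\begin{proposition}\label{prop:logconv}
Assume \textbf{A}. Let $g\in L^2(J)$, and let $y$ solve
\[
y_t+(ay)_{xx}=0\ \text{ in }J\times(t',t''),\qquad y=0\ \text{ on }\partial J,\qquad y(t'')=g .
\]
Then, for every $s\ge C$,
\begin{equation}\label{obs}
\norm{y(t')}^2\le e^{Cs}\big(\tau^{-1}\norm{y}_\Obs^2+e^{-cs^3\tau^2}\norm{g}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $g\in C_c^\infty(J)$, so that $y$ is smooth. After reversing and translating time, we have
\[
y_t=(ay_x)_x+a_xy_x+a_{xx}y\quad\text{on }(0,\tau),\qquad y(0)=g,
\]
and we must estimate $y(\tau)$. The energy inequality gives $\norm{y(r_2)}\le C\norm{y(r_1)}$ for $r_1\le r_2$.

Choose $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ on $[-L-1,L+1]$. Let $\varphi(x)=e^{\lambda x}$, with $\lambda>0$ fixed so large that $\kappa:=2a\varphi''+a_x\varphi'\ge c$ on $J$. Write $m=a\varphi'$ and $f=e^{s\varphi}\chi y$. Then
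\[
f_t=Sf+Af+F,\qquad Sf=(af_x)_x+s^2a\varphi'^2f,\qquad Af=-2smf_x-sm_xf .
\]
The operator $S$ is symmetric and $A$ is skew-symmetric. Moreover $F=F_1+F_0$, where
\[
F_1=a_x(f_x-s\varphi'f)+a_{xx}f,\qquad F_0=-e^{s\varphi}\big(2a\chi'y_x+(a\chi')_xy+a_x\chi'y\big).
\]
For $s\ge1$ these terms satisfy
\[
\norm{F_1}^2\le C(\norm{f_x}^2+s^2\norm f^2),\qquad|(F_1,f)|\le Cs\norm f^2,\qquad\int_0^\tau\norm{F_0}^2\,dt\le e^{Cs}\norm y_\Obs^2 .
\]
Integration by parts gives
\begin{align*}
2(Sf,Af)&=2s\int_Ja\kappa f_x^2+2s^3\int_Ja\varphi'^2\kappa f^2-s\int_J(am_{xx})_xf^2,\\
(S_tf,f)&=-\int_Ja_tf_x^2+s^2\int_Ja_t\varphi'^2f^2 .
\end{align*}
Hence, for $s\ge C$,
\begin{equation}\label{comm}
(S_tf,f)+2(Sf,Af)-\norm{F_1}^2\ge cs^3\norm f^2 .
\end{equation}

Let $H=\norm f^2$ and, where $H>0$, let $N=(Sf,f)/H$. Since $H'=2(Sf+F,f)$, we find
\[
N'=\frac{(S_tf,f)+2(Sf,Af)}H+2\,\frac{\norm{Sf+\frac12F}^2H-(Sf+\frac12F,f)^2}{H^2}-\frac{\norm F^2}{2H}+\frac{(F,f)^2}{2H^2}.
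\]
The second and the fourth terms are non-negative. By \eqref{comm} we obtain the convexity inequalities
\begin{equation}\label{convex}
N'\ge cs^3-\frac{\norm{F_0}^2}H,\qquad\big|(\log H)'-2N\big|\le C_1s+\frac{2\norm{F_0}}{\sqrt H},
\end{equation}
with $C_1$ depending only on $L$ and $\vb$.

Take any $\nu>0$ with $\nu^2\ge\int_0^\tau\norm{F_0}^2\,dt$, and any $t^*\in[\tau/3,2\tau/3]$. Suppose that $H(t^*)>e^{C_1s+4}\nu^2$. If $N(t^*)\ge0$, we integrate \eqref{convex} forward from $t^*$; otherwise we integrate backward. Since $\tau\le1$, in both cases
\[
\log H(t)\ge\log H(t^*)+cs^3(t-t^*)^2-C_1s-4
\]
for as long as $H\ge\nu^2$. The right-hand side is larger than $\log\nu^2$, so the inequality persists up to the corresponding end of $[0,\tau]$. Therefore, whatever the size of $H(t^*)$,
\[
H(t^*)\le e^{C_1s+4}\big(\nu^2+e^{-cs^3\tau^2/9}\max\{H(0),H(\tau)\}\big).
\]
We now use $H\le e^{Cs}\norm g^2$ and $\norm{y(t^*)}^2\le H(t^*)+\norm{y(t^*)}^2_{L^2(\omega)}$. Averaging over $t^*$ and recalling that $\norm{y(\tau)}\le C\norm{y(t^*)}$, we reach \eqref{obs}.
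\end{proof}

To dualise \eqref{obs} we use the factorisation lemma of Douglas \cite{Do}: if $\Sigma$ and $M$ are bounded operators between Hilbert spaces, with the same target, and $\Sigma\Sigma^*\le MM^*$, then $\Sigma=MP$ for a linear operator $P$ with $\norm P\le1$.

\begin{corollary}\label{cor:control}
Assume \textbf{A}. There is $C_L$ such that, for every $s\ge C_L$, there is a linear map $f\mapsto z$ from $C_c^\infty(-L,L)$ to $C^\infty([-L,L]\times[t',t''])$ with $z_t=az_{xx}$, $z(\cdot,t')=f$ and
\begin{align}
\max\big(|z|+|z_t|+|z_x|+|z_{xx}|\big)&\le\tau^{-1}e^{C_Ls}\norm f_{H^3},\label{cost}\\
\max|z(\cdot,t'')|&\le\tau^{-1}e^{C_Ls-s^3\tau^2/C_L}\norm f_{H^3}.\label{final}
\end{align}
\end{corollary}

\begin{proof}
For $f\in L^2(J)$ and $h\in\Obs$, let $z$ be the weak solution of
\[
\langle z_t,\phi\rangle+(z_x,(a\phi)_x)=(h,\phi)_{H^1(\omega)}\quad\text{for all }\phi\in H^1_0(J),\qquad z(t')=f,
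\]
with $z\in L^2(t',t'';H_0^1(J))$. Its norm in this space is at most $C(\norm f+\norm h_\Obs)$. Write $z(t'')=\Sigma f+Bh$. With $y$ as in Proposition \ref{prop:logconv}, we have $\Sigma^*g=y(t')$ and $B^*g=y|_{\omega\times(t',t'')}$. Thus \eqref{obs} says that $\Sigma\Sigma^*\le MM^*$, where
\[
M(h,k)=K_1Bh+K_2k,\qquad K_1^2=\tau^{-1}e^{Cs},\qquad K_2^2=e^{Cs-cs^3\tau^2}.
\]
Hence $\Sigma=K_1BP_1+K_2P_2$ with linear contractions $P_1$ and $P_2$. The choice $h=-K_1P_1f$ gives $\norm h_\Obs\le K_1\norm f$ and $\norm{z(t'')}\le K_2\norm f$.

Let now $f\in C_c^\infty(-L,L)$. In $(-L-1,L+1)$ the function $z$ solves $z_t=az_{xx}$, so it is smooth there up to the initial time. Energy estimates for its derivatives, with cut-off functions depending on $x$ only, yield
\[
\sup_t\norm{z(t)}_{H^3(-L,L)}\le C\big(\norm f_{H^3}+\norm z_{L^2(t',t'';H^1(J))}\big)\le CK_1\norm f_{H^3}.
\]
This implies \eqref{cost}. Interpolating between $L^2(-L,L)$ and $H^1(-L,L)$ at time $t''$, we get $\max|z(\cdot,t'')|^2\le CK_1K_2\norm f_{H^3}^2$, which implies \eqref{final}.
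\end{proof}

We can now combine the delay with the linear estimate.

\begin{theorem}\label{thm:finite}
Assume \textbf{A}. There is a solution $u$ of \eqref{csf} on $\R\times[-2,0]$ such that
\[
u(\cdot,0)=\ub(\cdot,0),\qquad\sup_{x\in\R}|u(x,t)-\ub(x,t)|=\infty\quad\text{for every }t\in[-\tb,0).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the scales.} Let $C_L$ be a constant for which both Proposition \ref{prop:modulus} and Corollary \ref{cor:control} hold. After enlarging it, we may assume that it is non-decreasing in $L$ and that $C_L\ge L$. For large $n$, let $L_n$ be the largest integer $L$ with $C_L\le n$. Then $L_n\le n$ and $L_n\uparrow\infty$. Put
\[
t_n=-\frac1n,\qquad t_n^*=\frac{t_n+t_{n+1}}2,\qquad\tau_n=\frac1{2n(n+1)},
\]
\[
\Lambda_n=(10/9)^n,\qquad\delta_n=e^{-\Lambda_n},\qquad\eps_n=\delta_n^{3/2},\qquad\rho_n=\delta_n^{1/8}.
\]
In particular $\delta_{n+1}=\delta_n^{10/9}$. We use only indices $n\ge n_0$, where $n_0\ge\max\{2,1/\tb\}$ is so large that $L_{n_0-1}$ is defined and the numerical inequalities below hold. Each of them involves $n$ alone and is true for large $n$, because $\Lambda_n$ grows exponentially.

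Let $X$ be the piecewise linear function on $[t_{n_0},0)$ with $X(t_n)=L_{n-1}-1/n$. It is strictly increasing and unbounded, and $1/2\le X\le L_n$ on $[t_n,t_{n+1}]$. Define the release time by
\[
\theta(x)=t_{n_0}\quad\text{if }|x|\le X(t_{n_0}),\qquad\theta(x)=X^{-1}(|x|)\quad\text{otherwise}.
\]
The compact sets $I_n=\{x:\ t_n\le\theta(x)\le t_{n+1}\}$ form a locally finite cover of $\R$. We can therefore choose a grid $(\xi_j)$ so fine that, whenever $[\xi_i,\xi_{i+1}]$ meets $I_n$:
\begin{itemize}
\item the interval $[\xi_{i-1},\xi_{i+2}]$ has length at most $\delta_n^2$ and meets no $I_k$ with $|k-n|\ge2$;
\item on this interval, each of the functions $\theta$, $\vb(\cdot,\theta(\cdot))$ and $\vb(\cdot,t)$, $t\in[-\tb,0]$, has oscillation at most $\delta_n^2$.
\end{itemize}

\emph{Step 2: the corrections.} For $\mathbf c\in\mathcal K:=[-1,1]^\Z$, let $v$ be the solution in Proposition \ref{prop:delay} with
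\[
\theta_j=\theta(\xi_j),\qquad V_j=\vb(\xi_j,\theta_j)+\mathbf c_j .
\]
Put $w=v-\vb$. Fix a non-negative $\zeta\in C_c^\infty(-1,1)$ of integral one, and let $\zeta_\rho=\rho^{-1}\zeta(\cdot/\rho)$. Denote by $[\,\cdot\,]_\delta$ the truncation to $[-\delta,\delta]$, and define
\[
f_n=\zeta_{\rho_n}*\Big(\mathbf 1_{\{|x|\le X(t_n^*)-2\rho_n\}}\,[w(\cdot,t_n^*)]_{\delta_n}\Big).
\]
This function vanishes for $|x|\ge X(t_n^*)-\rho_n$. Its $H^3$ norm is at most $\sqrt n\,\delta_n^{5/8}$ times a constant depending only on $\zeta$.

Let $z_n$ be the image of $f_n$ under the map of Corollary \ref{cor:control}, with $L=L_n$, $[t',t'']=[t_n^*,t_{n+1}]$ and $s=\Lambda_n^{1/2}$. We have $s\ge n\ge C_{L_n}$. Also $C_{L_n}s=o(\Lambda_n)$, while $s^3\tau_n^2/(C_{L_n}\Lambda_n)\to\infty$. Thus \eqref{cost} and \eqref{final} give, for every $\mathbf c\in\mathcal K$,
\begin{equation}\label{zn}
|z_n|+|\partial_tz_n|+|\partial_xz_n|+|\partial_x^2z_n|\le\delta_n^{3/5},\qquad|z_n(\cdot,t_{n+1})|\le\delta_n^2 .
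\end{equation}
Set
\[
b(x)=\begin{cases}z_n(x,\theta(x))&\text{if }t_n^*<\theta(x)\le t_{n+1}\text{ for some }n\ge n_0,\\0&\text{otherwise.}\end{cases}
\]
The function $b$ is continuous at $\pm X(t_n^*)$, because $f_n$ vanishes there. Its only possible discontinuities are jumps of size at most $\delta_n^2$ at $\pm X(t_{n+1})$. Between two jumps, $|b(x)-b(x')|\le|x-x'|+|\theta(x)-\theta(x')|$ for $x$ and $x'$ of the same sign.

\emph{Step 3: a fixed point.} By \eqref{zn}, the map $\mathbf c\mapsto(b(\xi_j))_{j\in\Z}$ sends $\mathcal K$ into itself. It is continuous in the product topology. Indeed, $v$ depends continuously on $\mathbf c$, locally uniformly, by \eqref{comb} and Proposition \ref{prop:cont}. Hence $f_n$ depends continuously on $\mathbf c$ in $H^3$, and so does $z_n$ in the uniform norm, by linearity and \eqref{cost}. Since $\mathcal K$ is compact and convex, the Schauder--Tychonoff theorem provides a fixed point. From now on $\mathbf c$ is this point, so that $\mathbf c_j=b(\xi_j)$.

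Let $x\in I_n\cap[\xi_i,\xi_{i+1}]$. By Steps 1 and 2, the oscillation of $\vb(\cdot,\theta(\cdot))+b$ on $[\xi_{i-1},\xi_{i+2}]$ is at most $4\delta_n^2+\delta_{n-1}^2\le5\delta_{n-1}^2$. We apply Proposition \ref{prop:delay} with $t=\theta(x)$, $V=\vb(x,\theta(x))+b(x)$ and $\eta=5\delta_{n-1}^2$. It gives
\begin{equation}\label{release}
|w(x,\theta(x))-b(x)|\le25\,\delta_n^{9/5}\le\eps_n\qquad\text{for }x\in I_n .
\end{equation}

\emph{Step 4: convergence.} We prove by induction that
\begin{equation}\label{ind}
|w(x,t_n)|\le\delta_n\qquad\text{for }|x|\le X(t_n).
\end{equation}
For $n=n_0$ this follows from \eqref{release}. Assume that it holds for some $n$.

For $t_n<t\le t_n^*$ we have $b(\pm X(t))=0$, so that $|w(\pm X(t),t)|\le\eps_n$ by \eqref{release}. Proposition \ref{prop:modulus} therefore applies on $[t_n,t_n^*]$. Let $w^\circ$ be the function that appears there, and put $K=n/\tau_n$. Since $|w^\circ|\le\delta_n$, the truncation in the definition of $f_n$ has no effect. By \eqref{modulus}, multiplication by the indicator function changes $w^\circ$ by at most $2\eps_n+2K\delta_n\rho_n$, and convolution changes $w^\circ$ by at most $2\eps_n+K\delta_n\rho_n$. Consequently
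\[
|w(x,t_n^*)-f_n(x)|\le4\eps_n+3K\delta_n^{9/8}\qquad\text{for }|x|\le X(t_n^*).
\]

Now consider $E=w-z_n$ in the domain \eqref{dom} over $[t_n^*,t_{n+1}]$. We have just bounded it on the bottom. On the lateral sides, $|E|\le\eps_n$ by \eqref{release}. Moreover,
\[
E_t=\big(G(\cdot,w_{xx})-G(\cdot,\partial_x^2z_n)\big)+\big(G(\cdot,\partial_x^2z_n)-a\,\partial_x^2z_n\big).
\]
The first bracket equals $\alpha E_{xx}$ with $\alpha>0$. The second is at most $\delta_n^{6/5}$ in absolute value, by \eqref{taylor} and \eqref{zn}. The maximum principle and the second bound in \eqref{zn} yield
\[
|w(x,t_{n+1})|\le\delta_n^2+4\delta_n^{3/2}+3K\delta_n^{9/8}+\delta_n^{6/5}\le\delta_n^{10/9}=\delta_{n+1}
\]
for $|x|\le X(t_{n+1})$. This proves \eqref{ind}.

\emph{Step 5: conclusion.} Since $t_n\to0$ and $X(t_n)\to\infty$, estimate \eqref{ind} gives $w(\cdot,0)=0$. Thus $u=v_x$ satisfies $u(\cdot,0)=\ub(\cdot,0)$.

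Fix $t\in[-\tb,0)$, and let $j\to\infty$ through even integers. Then $\theta_j\to0$, $V_j-V_{j+1}\to0$ and $\vb(\xi_j,t)-\vb(\xi_{j+1},t)\to0$. By \eqref{teeth},
\[
\int_{\xi_j}^{\xi_{j+1}}(\ub-u)(x,t)\,dx=w(\xi_j,t)-w(\xi_{j+1},t)\ge\pi|t|-o(1).
\]
The length of the interval tends to zero, so $u(\cdot,t)-\ub(\cdot,t)$ is unbounded.
\end{proof}

The length of the new past does not depend on $\tb$. We can therefore repeat the construction indefinitely.

\begin{theorem}\label{thm:main}
Let $-\infty\le t_0<t_1<\infty$, and let $\ub$ be a solution of \eqref{csf} on $\R\times(t_0,\infty)$. There is a solution $u$ on $\R\times\R$ such that
\[
u(\cdot,t)=\ub(\cdot,t)\quad\text{for }t\ge t_1,\qquad u(\cdot,t)\ne\ub(\cdot,t)\quad\text{for }t_0<t<t_1 .
\]
\end{theorem}

\begin{proof}
We may assume that $t_1=0$. Choose $\tb\in(0,1]$ with $-\tb>t_0$, and let $u^1$ be given by Theorem \ref{thm:finite}. Suppose that $u^k$ is a solution on $\R\times[-k-1,-k+1]$. We apply a time translate of Theorem \ref{thm:finite} to its restriction to $[-k-1,-k]$. This gives a solution $u^{k+1}$ on $\R\times[-k-2,-k]$ with $u^{k+1}(\cdot,-k)=u^k(\cdot,-k)$.

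Define $u=u^k$ for $t\in[-k,-k+1]$, and $u=\ub$ for $t\ge0$. At each junction, the equation expresses all one-sided derivatives in terms of the common state. Hence $u$ is smooth. It differs from $\ub$ at every time in $[-\tb,0)$, and by forward uniqueness it does so at every earlier time in $(t_0,0)$.
\end{proof}

\begin{remark}
For a fixed $t_2>t_0$, different choices of $t_1\in(t_0,t_2]$ give different solutions. Thus a continuum of eternal solutions passes through the state $\ub(\cdot,t_2)$. Moreover, by Theorem \ref{thm:EH}(i), every smooth function is a limit in $C^\infty_{\rm loc}(\R)$ of states of eternal solutions.
\end{remark}

The theorems of \cite{Hu,LM} concern families of immersions that move in the normal direction. For a graph, the abscissa of a point moving normally solves
\begin{equation}\label{ode}
\dot x=-\frac{u_xu_t}{1+u_x^2}.
\end{equation}
When the curvature is unbounded, trajectories of \eqref{ode} might reach infinity in finite time. We check that this does not happen in our examples.

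\begin{proposition}\label{prop:param}
For the solution constructed in Theorem \ref{thm:finite}, the trajectory of \eqref{ode} through any point of $\R\times[-1,0]$ is defined on the whole of $[-1,0]$.
\end{proposition}

\begin{proof}
Fix $t''\in(-1,0)$. We claim that, for even $j$ with $|j|$ large, some trajectory stays in $Q=[\xi_{j-1},\xi_{j+1}]$ during $[-1,t'']$.

Let $\eta$ be the largest of the numbers $|Q|$, $|V_{j\pm1}-V_j|$ and $|\theta_{j\pm1}-\theta_j|$. Then $\eta\to0$ and $\theta_j\to0$ as $|j|\to\infty$. Subtracting a constant from $v$, we may assume that $V_j=0$. For $|y|<2$ put
\[
q(x,t)=v(x,t)-y(x-\xi_j),\qquad p(t)=7\eta-\tfrac\pi2(\theta_j-t).
\]
The function $q$ solves \eqref{pot}. By \eqref{teeth}, for $-2\le t\le t''$ and large $|j|$,
\begin{equation}\label{levels}
q(\xi_{j\pm1},t)<p(t)<-2\eta,\qquad q(\xi_j,t)\ge|t''|>2\eta .
\end{equation}
We first show that, for $x_1\le x_2\le x_3$ in $Q$ and $-2\le t\le t''$,
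\begin{equation}\label{quasi}
Z:=\min\{q(x_1,t),q(x_3,t)\}-\max\{q(x_2,t),p(t)\}\le0 .
\end{equation}
At $t=-2$ this follows from the shape of $\beta$. Indeed, $q<p$ on the two intervals adjacent to the ends of $Q$ on which $|v_0'|\le2$. Between them, $q$ is first non-decreasing and then non-increasing.

If \eqref{quasi} failed, then $Z-\mu(t+2)$ would have a positive maximum, at a time $t>-2$, for some $\mu>0$. Replace $x_1$ and $x_3$ by maximisers of $q$ to the left and to the right of $x_2$. Then replace $x_2$ by a minimiser between them. This does not decrease $Z$, and by \eqref{levels} the three points are now interior local extrema. Hence $q_t\le0$ at $x_1$ and $x_3$, while $q_t\ge0$ at $x_2$ and $p'>0$. So $Z-\mu(t+2)$ is larger at slightly earlier times, a contradiction.

Let $U$ be the set of points of $Q\times(-2,t'']$ where $v>0$ and $|u|<2$. We have $u_x\le0$ in $U$. Otherwise, taking for $y$ the value of $u$ at a point where $u_x>0$, we would find a strict local minimum of $q$ above $p$, contrary to \eqref{quasi}.

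By \eqref{levels}, any maximiser of $q(\cdot,t)$ on $Q$ gives a point of $U$ at which $u=y$. Suppose that $u_x=0$ there. By the strong maximum principle for $u_x$, the function $q$ is constant on the horizontal component of $U$ through that point. This component then reaches the ends of $Q$, contrary to \eqref{levels}. Thus $u_x<0$ at every maximiser, and by \eqref{quasi} the maximiser $g(y,t)$ is unique. It is smooth by the implicit function theorem.

The arc $x=g(y,t)$, $|y|<2$, belongs to the evolving curve. Therefore $g-\xi_j$ solves \eqref{csf} in the variable $y$, and it is bounded by $\eta$. Theorem \ref{thm:EH}(ii) and interpolation give $|g_{yy}|<1$ on $[-1,1]\times[-1,t'']$ for large $|j|$. A point that starts from $y=0$ at time $-1$ and moves normally has speed less than one, so it stays on this arc. The claim follows.

Trajectories cannot cross, so the claim shows that those through points of $\R\times[-1,0)$ are defined on $[-1,0)$. A trajectory through a point at time $0$ exists for a short time before, and hence on $[-1,0]$. The length of the arc between two trajectories is non-increasing under curve shortening. Every other trajectory thus stays at a bounded distance from this one, and extends to time $0$.
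\end{proof}

\begin{corollary}\label{cor:mcf}
For all $d,k\ge1$ there is a smooth map $F:\R^d\times\R\to\R^{d+k}$, with $\partial_tF$ equal to the mean curvature vector, such that:
\begin{itemize}
\item[(i)] each $F(\cdot,t)$ is a proper embedding onto an entire graph, and so its induced metric is complete;
\item[(ii)] $F(x,t)=(x,0)$ for all $t\ge0$;
\item[(iii)] the image of $F(\cdot,t)$ is not a plane for any $t<0$.
\end{itemize}
In particular, backward uniqueness fails for smooth complete mean curvature flows in every dimension and codimension.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\ub=0$, $t_0=-\infty$ and $t_1=0$. No state at a negative time is affine, since by forward uniqueness it would then be static and equal to zero. Proposition \ref{prop:param} applies to each of the pieces $u^k$. Hence \eqref{ode} generates smooth diffeomorphisms $\Phi_t$ of $\R$, for all $t\in\R$, with $\Phi_t$ equal to the identity for $t\ge0$. Set
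\[
F(x,t)=\big(\Phi_t(x_1),x_2,\dots,x_d,\ u(\Phi_t(x_1),t),0,\dots,0\big).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec4}

We have shown that the curvature assumption in the backward uniqueness theorems for complete mean curvature flows cannot simply be dropped. This is so even for properly embedded entire graphs, and even when the final state is a plane. For graphs in the plane, no state reached by the flow determines its past, although every state determines its future.

Some questions remain open. A bounded solution of \eqref{csf} has bounded curvature after any positive time, by Theorem \ref{thm:EH}(ii), so backward uniqueness holds among bounded solutions. Our examples grow very fast, and we have not determined the largest growth that preserves uniqueness. In higher dimensions our examples are products, and we do not know whether every flow of entire graphs has more than one past. Our proof of the delay relies on the potential equation \eqref{pot}, so a different argument would be needed there.

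\end{document}
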